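\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsfonts,a4}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Zl}{\Z_\ell}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\Zhat}{\hat{\Z}}
\newcommand{\kbar}{{\bar k}}
\newcommand{\kpi}{$K(\pi,1)$}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
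\DeclareMathOperator{\cl}{cl}

\title[Cycle classes of sections in higher dimension]{Algebraic and non-algebraic cycle classes of sections in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent0cm
\parskip5pt

\begin{abstract}
Esnault and Wittenberg attached a cycle class to each section of the arithmetic fundamental group of a smooth \kpi{} variety. They proved its $\ell$-adic algebraicity, for $\ell\neq p$, on proper hyperbolic curves over $p$-adic fields. We study algebraicity in arbitrary dimension. Starting from the $p$-adic section conjecture for proper curves, we prove that on any variety geometrically covered by a hyperbolic polycurve, proper or not, the cycle class modulo any integer is the class of a rational point. For abelian schemes over such varieties we give an exact criterion. We also construct a \kpi{} surface, over $\Q$ and over every $p$-adic field, with a section whose $\ell$-adic cycle class is algebraic for no prime~$\ell$.
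\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth, separated, geometrically connected variety of dimension~$d$ over a field~$k$ with absolute Galois group~$G_k$. A rational point of~$X$ has two invariants: a section of the projection $\pi_1(X)\to G_k$, and a cycle class in $H^{2d}_c(X,\Z/N(d))$ for each $N$ invertible in~$k$. When $X$ is a \kpi{}, Esnault and Wittenberg \cite[Theorem~2.6]{EW} recovered the second from the first by a construction which applies to every section~$s$. We write $\alpha(s,N)$ for the resulting class and $\alpha_\ell(s)$ for the system $(\alpha(s,\ell^n))_n$. The question is whether these classes are algebraic, that is, represented by $0$-cycles.

For proper curves of genus $\geq 2$ over a $p$-adic field, the answer is known. The class $\alpha_\ell(s)$ is algebraic for $\ell\neq p$ by \cite[Corollary~3.4]{EW}. This is closely tied to Stix's theorem~\cite{St1} that such a curve with a section has index a power of~$p$, and another proof was given by J.~Schmidt~\cite{Sc}. The prime~$p$ was studied by Sa\"idi~\cite{Sa} and Bresciani~\cite{Br}. It is settled by a recent preprint of OpenAI~\cite{OA}, which proves that every section of such a curve comes from a rational point. In higher dimension, Stix~\cite{St3} extended Koenigsmann's theorem~\cite{Ko} on birational sections, and Choi~\cite{Ch} relates geometrically abelian sections of small open subsets to points of the Albanese torsor and, conditionally, to $0$-cycles.

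Our main result (Theorem~\ref{thm:main}) holds in every dimension, for every~$N$, and without properness. \emph{Let $k$ be a $p$-adic field, and suppose that $X\otimes_k\kbar$ has an \'etale cover which is an iterated fibration in hyperbolic curves. Then for every section~$s$ and every~$N$, the class $\alpha(s,N)$ is the cycle class of a rational point of~$X$.} In fact every \'etale cover to which $s$ lifts has a rational point. The hypothesis is satisfied by the moduli spaces $M_{0,n}$ and their twisted forms, by the ordered and unordered configuration spaces of hyperbolic curves, and by a dense open subset of any smooth variety. In particular, one open subset suffices to detect rational points, with no birational hypothesis (Corollary~\ref{cor:open}).

For a proper iterated fibration defined over~$k$, this is an immediate induction from~\cite{OA}. Without properness the induction breaks down. The section induced on the base may come from one of Deligne's tangential base points~\cite{De}, or from a profinite tangent vector, and the fibre is then a singular curve. The bulk of the paper, \S\ref{sec:fixed}, shows that sections of such a fibre still come from points. Localising sections on dual graphs goes back to Pop and Stix~\cite{PS} and to Hoshi and Mochizuki~\cite{HM2}. In our situation the inertia group of~$k$ may induce trivial Dehn twists at the nodes, so the nondegeneracy of monodromy used in~\cite{HM1} is not available. We obtain rigidity from the arithmetic of the components instead.

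This difficulty is real: in genus~$1$ the conclusion fails. For an abelian scheme over a variety as above, we show that all sections above a given section of the base have algebraic $\ell$-adic class if and only if $\ell\neq p$ and the rational Tate module has no nonzero Galois invariants (Theorem~\ref{thm:abelian}). Tangential base points can violate this condition. We thus find \emph{a \kpi{} surface over~$\Q$, and over every $p$-adic field, with a section~$s$ such that no nonzero multiple of $\alpha_\ell(s)$ is algebraic, for any~$\ell$} (Theorem~\ref{thm:counter}). Neither the theorem of Esnault and Wittenberg nor that of Stix therefore extends to all smooth \kpi{} varieties.

Both theorems do extend to proper varieties built from curves and abelian varieties by smooth fibrations and \'etale quotients (Corollary~\ref{cor:proper}). We do not settle the case of an arbitrary proper \kpi{} variety over a $p$-adic field. We show, however, that the analogous statement is false for projective threefolds, both for geometrically pro-$\ell$ sections and over local fields of characteristic~$p$ (Theorem~\ref{thm:proj}).

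The preprint~\cite{OA} is used once, in Proposition~\ref{prop:curve}. The positive results of \S\ref{sec:alg} depend on it. The counterexamples of \S\ref{sec:nonalg} do not.

\medskip
{\it Notation.} A $p$-adic field is a finite extension of~$\Q_p$. We write $\kbar$ for a separable closure of~$k$, $\bar X=X\otimes_k\kbar$, and $I_k$ for the inertia group of a local field. \'Etale covers are finite. The universal cover of~$X$ is $\wt X$; it is a $\kbar$-scheme on which $\pi_1(X)$ acts semilinearly. A \emph{point} of such a scheme means a $\kbar$-point. Subgroups are closed, and sections are continuous. The index of a variety is the greatest common divisor of the degrees of its closed points.

\section{Cycle classes and neighbourhoods of sections}

Let $X$ be a smooth, separated, geometrically connected variety over a field~$k$, and let $s$ be a section of $\pi_1(X)\to G_k$. A \emph{neighbourhood} of~$s$ is a cover $Y=\wt X/H$, where $H$ is an open subgroup containing $s(G_k)$. It is geometrically connected, and $s$ is also a section for~$Y$. A property holds for \emph{small} neighbourhoods if it holds for all those which dominate a suitable one. For a finite $\pi_1(X)$-module~$M$ we have
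\begin{equation}\label{eq:lim}
\varinjlim_Y H^i(\pi_1(Y),M)=H^i(s(G_k),M).
\end{equation}

Assume that $X$ is a \kpi{}: for all $N$ invertible in~$k$ and all $i\geq1$, the direct limit of $H^i(-,\Z/N)$ over the connected \'etale covers of~$X$ is zero. Choose a compactification $\hat X$ with boundary~$D$. By \cite[Theorem~2.6]{EW} and its proof, $\alpha(s,N)$ has the following properties.
\begin{itemize}
\item[(A)] For a small neighbourhood $\pi\colon Y\to X$, the pullback of $\alpha(s,N)$ to the group $H^{2d}(\hat X\times Y,D\times Y,\Z/N(d))$ is the class of the graph of~$\pi$.
\item[(B)] For every neighbourhood~$Y$, the cycle class of~$s$ on~$Y$ has degree~$1$ and its trace to~$X$ is $\alpha(s,N)$.
\end{itemize}
We call $\alpha_\ell(s)$, or a multiple of it, \emph{algebraic} if each of its terms is the class of a $0$-cycle on~$X$.

\begin{lem}\label{lem:pos}
If every neighbourhood of~$s$ has a rational point, then $\alpha(s,N)$ is the class of a rational point. If every neighbourhood has index prime to~$\ell$, then $\alpha_\ell(s)$ is algebraic.
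\end{lem}

\begin{proof}
Let $y$ be a closed point of a small neighbourhood. Restrict the identity in~(A) to $\hat X\times y$ and push forward to~$\hat X$. This gives $\deg(y)\,\alpha(s,N)=\cl(\pi_*y)$, whence both assertions.
\end{proof}

\begin{lem}\label{lem:neg}
Let $\beta\in H^2(\pi_1(X),\mu_N)$ be a class which vanishes at every closed point of~$X$, and let $m$ be the order of $s^*\beta\in H^2(k,\mu_N)$. Then small neighbourhoods of~$s$ have index divisible by~$m$. If $e\,\alpha(s,N)$ is the class of a $0$-cycle, then $m$ divides~$e$.
\end{lem}

\begin{proof}
By~\eqref{eq:lim}, the pullback of~$\beta$ to a small neighbourhood~$Y$ is the constant class $s^*\beta$. This class is therefore killed by the residue field of each closed point of~$Y$, and so by its degree. Next, cup product and trace give a pairing
$$H^{2d}_c(X,\Z/N(d))\times H^2(X,\mu_N)\longrightarrow H^2(k,\mu_N).$$
Classes of $0$-cycles pair trivially with~$\beta$. By~(B) and the projection formula, $\alpha(s,N)$ pairs with~$\beta$ to give $s^*\beta$.
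\end{proof}

\section{Fixed points of sections}\label{sec:fixed}

In this section $k$ is a $p$-adic field with ring of integers~$R$, and $\ell$ is a prime different from~$p$.

We use the following standard facts on a stable pointed curve~$C$ of type $(g,r)$ over an algebraically closed field (see \cite[\S2]{Mo2}). In characteristic~$0$, its admissible fundamental group~$\Pi_C$ is the profinite surface group of type $(g,r)$. If $C_v$ is an irreducible component deprived of its nodes and marked points, then $\pi_1(C_v)\to\Pi_C$ is injective. In particular the inertia groups of nodes and marked points are isomorphic to~$\Zhat$. In characteristic~$p$ the same holds for the maximal pro-$\ell$ quotients.

\subsection{Smooth curves}

Let $C$ be a hyperbolic curve over~$k$, let $C^c$ be its smooth compactification, and let $\wt C^c$ be the normalisation of $C^c$ in~$\wt C$. Points of these curves which do not lie above~$C$ are called cusps.

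\begin{lem}\label{lem:kummer}
Let $H\subset\pi_1(C)$ fix two points $\tilde x,\tilde y$ of $\wt C^c$, with images $x,y$ in $C^c$. Let $L$ be the fixed field of the image of~$H$ in~$G_k$. Let $S$ be a set of rational cusps of~$C$ containing neither $x$ nor~$y$, and let $J_S$ be the Jacobian with modulus~$S$. Then the class of $y-x$ is divisible in $J_S(L)$ by every integer.
\end{lem}

\begin{proof}
The points $x$ and~$y$ are defined over~$L$. Put $V=(C^c\setminus S)_L$. Let $V_n\to V$ be the pullback of multiplication by~$n$ along the map $V\to J_S$, $P\mapsto P-x$. This \'etale cover is split by the open subscheme $\wt V\subset\wt C^c$ lying above~$V$. Hence there is a unique $V$-morphism $\wt V\to V_n$ sending $\tilde x$ to $(x,0)$. By uniqueness it is $H$-invariant, so it sends $\tilde y$ to an $L$-point above~$y$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $H\subset \pi_1(C)$ fix two distinct points $\tilde x,\tilde y$ of $\wt C^c$.
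\begin{itemize}
\item[(i)] The image of~$H$ in~$G_k$ is not open.
\item[(ii)] If $\tilde x$ and $\tilde y$ are cusps, the image of~$H$ contains no nontrivial pro-$\ell$ subgroup of~$I_k$.
\end{itemize}
\end{lem}

Assertion~(i) is well known. The proof of~(ii) combines an elementary case of Tamagawa's resolution of nonsingularities~\cite{Ta} with a positivity argument which is an analogue, for local heights, of those in \cite{HM1,PS}.

\begin{proof}
Nontrivial pro-$\ell$ subgroups of~$I_k$ are isomorphic to~$\Zl$. We may therefore replace $\pi_1(C)$ by any open subgroup, and $H$ by its intersection with that subgroup. In other words, we may enlarge~$k$ and replace $C$ by an \'etale cover, and we do so freely. Thus we assume that $x\neq y$ and that $C^c$ has genus~$\geq2$. Let $J$ be its Jacobian. If $L/k$ is finite, the profinite group $J(L)$ has no nonzero divisible element. So Lemma~\ref{lem:kummer} proves~(i).

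For~(ii), let $\sC$ be the stable model of $C^c$ marked by its cusps, all of which we assume rational.

\emph{Step 1: we may assume that $x$ and $y$ specialise to distinct components.} Let $\iota\colon C^c\to J$ be the map $P\mapsto P-x$. Let $\pi\colon C_n\to C^c$ be the pullback of multiplication by~$p^n$, and let $\iota_n\colon C_n\to J$ be the projection. Over a finite extension $R'$ of~$R$, let $\sC_n$ be the stable model of~$C_n$ marked by the inverse image of the cusps. The group $\Gamma=J[p^n](\kbar)$ acts on it. The quotient $\sC_n/\Gamma$ is a semistable model of~$C^c$ on which the cusps specialise to distinct smooth points, so it dominates~$\sC_{R'}$.

Let $x_n\in C_n$ be the image of~$\tilde x$, and suppose that the component of the special fibre to which it specialises is not contracted in~$\sC_{R'}$. The specialisation of~$x_n$ has trivial stabiliser in~$\Gamma$, since $\Gamma$ permutes the marked points freely and these have distinct specialisations. By Zariski's main theorem, $\sC_n\to\sC_{R'}$ is then \'etale at this point.

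Choose an invariant differential~$\omega$ on the N\'eron model of~$J$ such that $\iota^*\omega$ does not vanish at~$x$. As $J$ is semistable, $\omega$ remains regular on the N\'eron model over~$R'$. By the N\'eron mapping property, $\iota_n^*\omega$ is regular on the smooth locus of~$\sC_n$. Since $\pi^*\iota^*\omega=p^n\iota_n^*\omega$, the value of $\iota^*\omega$ at~$x$ lies in $p^n\cdot x^*\Omega^1_{\sC/R}$. This is impossible for large~$n$.

For such an~$n$, the component through the specialisation of~$x_n$ is contracted to the specialisation of~$x$. The image of~$\tilde y$ in~$C_n$ cannot specialise to that component, because $x$ and~$y$ have distinct specialisations.

\emph{Step 2: we may assume that each of these two components carries a second cusp.} Choose a Galois cover of~$\bar C$ whose group is an $\ell$-group in which the pro-$\ell$ fundamental group of every component of the special fibre has noncyclic image. It extends to an admissible cover of stable models, so the conclusion of Step~1 is preserved. On the cover, the stabiliser of a component is noncyclic and the stabiliser of a cusp is cyclic. Hence a component carrying one cusp carries at least two.

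\emph{Step 3.} Replace $\sC$ by its minimal desingularisation. We now have four distinct cusps, with $x,z$ specialising to a component~$E$ and $y,w$ to a component $F\neq E$. Their closures in~$\sC$ are disjoint. Choose an integer $c>0$ and a vertical divisor~$\Phi$ such that
$$\sZ=c(\bar z-\bar w)+\Phi$$
has degree zero on every component of the special fibre; here $\bar z,\bar w$ are the closures of $z,w$. Let $v$ be the valuation of~$\kbar$ with $v(k^*)=\Z$. For $P\in C^c(\kbar)\setminus\{z,w\}$ put $h(P)=v(g(P))$, where $g$ is an equation of~$\sZ$ at the specialisation of~$P$. Extend $h$ additively to divisors.

This is a multiple of N\'eron's local height pairing with $z-w$. As $\sZ$ is orthogonal to vertical divisors, also after base change, we have
$$h(\operatorname{div}f)=c\,v\bigl(f(z)/f(w)\bigr)$$
for every $f\in\kbar(C)^*$ invertible at $z$ and~$w$ (see~\cite{Gr}). So $h$ defines a homomorphism $J_S(\kbar)\to\Q$, where $S=\{z,w\}$. Points of $J_S(L)$ are represented by $L$-rational divisors, and for a closed point~$P$ of $C^c_L \setminus S$ we have $h(P)=v(N_{L(P)/L}\,g(P))$. Thus $h(J_S(L))\subset v(L^*)$.

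Let $m_E,m_F$ be the multiplicities of $E,F$ in~$\Phi$. Then $h(x-y)=m_E-m_F$ and
$$0=\sZ\cdot\Phi=c(m_E-m_F)+\Phi^2 .$$
Since $\Phi\cdot E=-c$, the divisor $\Phi$ is not a multiple of the fibre, so $\Phi^2<0$. Hence $h(x-y)\neq0$. By Lemma~\ref{lem:kummer}, the group $v(L^*)$ contains a nonzero element divisible by all powers of~$\ell$. The ramification index of $L/k$ is therefore divisible by~$\ell^\infty$, which is assertion~(ii).
\end{proof}

\begin{prop}\label{prop:curve}
Every section of $\pi_1(C)\to G_k$ fixes exactly one point of $\wt C^c$.
\end{prop}

\begin{proof}
By \cite[Theorem~1.1]{OA}, every section for a smooth proper geometrically connected curve of genus $\geq2$ over~$k$ comes from a rational point. We apply the usual limit argument. For small neighbourhoods~$Y$ of the given section, the curve $Y^c$ has genus $\geq 2$ and inherits a section. The sets $Y^c(k)$ are therefore nonempty and compact. An element of their inverse limit is a fixed point. Uniqueness follows from Lemma~\ref{lem:rigid}~(i).
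\end{proof}

\subsection{Actions on profinite trees}

Let $T$ be an oriented profinite graph whose vertices and edges form profinite sets $V$ and~$E$. It is a \emph{pro-$\ell$ tree} if the sequence
\begin{equation}\label{eq:tree}
0\longrightarrow\Zl[[E]]\longrightarrow\Zl[[V]]\longrightarrow\Zl\longrightarrow0
\end{equation}
is exact. If a pro-$\ell$ group~$A$ acts on such a tree, the fixed subgraph $T^A$ is empty or connected \cite[Theorem~3.7]{RZ}.

We assume that $V$ is the disjoint union of two closed sets $V_0$ and~$V_1$, that each edge goes from $V_0$ to~$V_1$, and that each vertex in~$V_1$ lies on exactly two edges. The \emph{star} of a vertex in~$V_1$ consists of these two edges and their ends.

\begin{prop}\label{prop:tree}
Let $G_k$ act continuously on such a tree, preserving $V_0$ and~$V_1$. Assume that no nontrivial pro-$\ell$ subgroup of~$I_k$ fixes two distinct edges with the same end in~$V_0$. Then there is a nonempty connected $G_k$-stable subgraph~$T_0$, which is a single vertex or is contained in a star, and which contains all vertices with open stabiliser. In particular $G_k$ fixes a vertex.
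\end{prop}

\begin{proof}
Let $A\simeq\Zl(1)$ be an $\ell$-Sylow subgroup of~$I_k$, and let $\mathcal N$ be its normaliser in~$G_k$. By the Frattini argument, $G_k=I_k\mathcal N$. So $\mathcal N$ acts on~$A$ through a character of infinite order, namely the cyclotomic character.

Suppose that $A$ acts freely on~$V$. The homology sequence of~\eqref{eq:tree} then gives an $\mathcal N$-equivariant injection of $A=H_1(A,\Zl)$ into $\Zl[[E/A]]$. The target is an inverse limit of torsion-free modules on which $\mathcal N$ acts through finite quotients. The group~$A$ injects into one of them, which is absurd. Hence some nontrivial subgroup of~$A$ fixes a vertex.

Let $A'\neq1$ be a subgroup of~$A$ with $T^{A'}\neq\varnothing$. If $T^{A'}$ has no edge, it is a single vertex. Otherwise, by connectedness and compactness, each of its vertices lies on one of its edges. By hypothesis, each of its vertices in~$V_0$ lies on exactly one. The resulting bijection from the edges of $T^{A'}$ to its vertices in~$V_0$ is a homeomorphism. We may thus contract each edge to its end in~$V_1$ and obtain a continuous map $T^{A'}\to V_1$. It is constant since $T^{A'}$ is connected. So $T^{A'}$ is contained in a star.

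As $U$ runs through smaller and smaller open normal subgroups of~$G_k$, the graphs $T^{A\cap U}$ increase, become nonempty, and have bounded size. They are eventually equal to a graph~$T_0$, which contains all vertices with open stabiliser. Now $A\cap U$ is a Sylow subgroup of the normal subgroup $I_k\cap U$ of~$G_k$. By the Frattini argument again, its normaliser maps onto $G_k/U$. For small~$U$ this normaliser preserves~$T_0$. The stabiliser of~$T_0$ is therefore dense, and being closed it equals~$G_k$. Finally, $T_0$ is a single vertex or has exactly one vertex in~$V_1$, and this vertex is fixed.
\end{proof}

\subsection{Towers of stable curves}

\begin{defn}
A \emph{stable tower} is a sequence $Z^c_d\to\dots\to Z^c_0=\Spec k$ of stable pointed curves, with open subsets $Z_i\subset Z_i^c$, subject to the following conditions: $Z_0=Z_0^c$, the curve $Z_i^c\to Z_{i-1}^c$ is smooth above $Z_{i-1}$, and $Z_i$ is the complement of the marked sections in the inverse image of $Z_{i-1}$. We write $Z=Z_d$ and $Z^c=Z_d^c$, and call $Z$ the \emph{interior}. We use the same terms over~$\kbar$.
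\end{defn}

Give $Z_i^c$ the log structure defined by the complement of~$Z_i$. It is log smooth over~$k$, and the maps of the tower are stable log curves. By log purity \cite[Theorem~7.6]{Il}, normalisation identifies the \'etale covers of~$Z$ with the Kummer \'etale covers of~$Z^c$. Let $\wt Z^c$ be the normalisation of $Z^c$ in~$\wt Z$, with the limit log structure. We write $\overline M$ for characteristic monoids. If $d\geq 1$, put $B=Z_{d-1}$ and $B^c=Z_{d-1}^c$.

\begin{lem}\label{lem:fibre}
\textup{(i)} At each point of $\wt Z^c$, the group $\overline M{}^{\gp}$ is a $\Q$-vector space.

\textup{(ii)} Let $\tilde b$ be a point of $\wt B^c$, and let $C$ be the fibre of $\bar Z^c\to\bar B^c$ above its image~$b$. The fibre of $\wt Z^c\to\wt B^c$ above~$\tilde b$ is the universal admissible cover of~$C$.
\end{lem}

\begin{proof}
We use induction on~$d$. By~(i) for~$B$, the point $\tilde b$ is a log geometric point of~$B^c$. The fundamental group of the corresponding log geometric fibre is~$\Pi_C$. The log homotopy sequence
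$$\Pi_C\longrightarrow\pi_1(Z)\longrightarrow\pi_1(B)\longrightarrow1$$
is exact \cite[Theorem~2]{Ho1}. The kernel~$\Delta$ of $\pi_1(Z)\to\pi_1(B)$ is the fundamental group of a geometric fibre of $Z\to B$ \cite[Proposition~2.7]{St2}. Thus $\Pi_C\to\Delta$ is a surjection between isomorphic finitely generated profinite groups, hence an isomorphism. Now $\wt Z^c\to Z^c\times_{B^c}\wt B^c$ is a pro-Kummer-\'etale cover with group~$\Delta$. Restricting it above~$\tilde b$ gives~(ii).

For a point $y\in C$, put $I_y=\Hom(\overline M{}^{\gp}_y,\Zhat(1))$. Assertion~(i) above~$y$ means that the local monodromy map $I_y\to\pi_1(Z)$ is injective. The analogous map $I_b\to\pi_1(B)$ is injective by induction. The kernel of $I_y\to I_b$ is either trivial or the inertia group of a node or marked point of~$C$, and this injects into $\Pi_C=\Delta$.
\end{proof}

\begin{thm}\label{thm:fixed}
Let $Z$ be the interior of a stable tower over~$k$. Every section~$s$ of $\pi_1(Z)\to G_k$ fixes exactly one point of $\wt Z^c$.
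\end{thm}

\begin{proof}
The case $d=0$ is trivial. By induction, the induced section for~$B$ fixes exactly one point~$\tilde b$ of $\wt B^c$. Its image in~$B^c$ is rational, so the curve~$C$ of Lemma~\ref{lem:fibre} is defined over~$k$. Through~$s$, the group $G_k$ acts on the fibre $\wt C$ above~$\tilde b$, lifting its natural action on~$C$. We must show that it has exactly one fixed point there.

To a nodal curve attach the graph whose vertices are its components ($V_0$) and its nodes ($V_1$), and whose edges are the branches at the nodes. Let $T$ be the inverse limit of these graphs over the connected admissible covers of~$C$. Every finite topological cover of one of these graphs comes from an admissible cover. Hence $\varprojlim H_1(-,\Zl)=0$, and $T$ is a pro-$\ell$ tree with a continuous action of~$G_k$.

Let $\tilde v\in V_0$ lie above the component~$v$ of~$C$, and let $k_v$ be the field of definition of~$v$. Since $\pi_1(\bar C_v)\to\Pi_C$ is injective, the normalisation of the component~$\tilde v$ is $\wt C_v^c$. The edges at~$\tilde v$ are distinct cusps of $\wt C_v^c$. The stabiliser $G_{\tilde v}\subset G_{k_v}$ acts on $\wt C_v^c$ through a homomorphism
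$$G_{\tilde v}\longrightarrow\pi_1(C_v)$$
over $G_{k_v}$, where $C_v$ is viewed as a curve over~$k_v$. By Lemma~\ref{lem:rigid}~(ii), the hypothesis of Proposition~\ref{prop:tree} is satisfied. Let $T_0$ be the subgraph it provides.

If $G_k$ fixes a vertex in~$V_1$, this node is a fixed point. Otherwise it fixes some $\tilde v\in V_0$. The displayed homomorphism is then a section for~$C_v$, and Proposition~\ref{prop:curve} gives a fixed point.

Suppose that there are two distinct fixed points $\tilde y_1,\tilde y_2$. Let $v_i$ be $\tilde y_i$ if this point is a node, and the component containing it otherwise. Both $v_1$ and~$v_2$ lie in~$T_0$. If $v_1=v_2$, they are a component with two fixed points, contrary to Lemma~\ref{lem:rigid}~(i). If $v_1\neq v_2$, one of them, say~$v_1$, is a component and lies on an edge of~$T_0$. As $T_0$ is finite and $G_k$-stable, an open subgroup of~$G_k$ fixes this edge. It also fixes~$\tilde y_1$, which is not a node. This again contradicts Lemma~\ref{lem:rigid}~(i).
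\end{proof}

\section{Algebraicity in arbitrary dimension}\label{sec:alg}

We keep the assumption that $k$ is a $p$-adic field.

\subsection{Polycurves}

\begin{defn}
A \emph{hyperbolic polycurve} is a variety admitting a sequence of morphisms down to the base field, each of which is a hyperbolic curve. By this we mean the complement of a finite \'etale divisor of degree~$r$ in a smooth proper family of connected curves of genus~$g$, with $2g-2+r>0$. A smooth separated geometrically connected variety~$X$ over~$k$ is a \emph{virtual polycurve} if some connected \'etale cover of~$\bar X$ is a hyperbolic polycurve over~$\kbar$.
\end{defn}

Virtual polycurves are \kpi{} varieties~\cite{Ar}. Connected \'etale covers of hyperbolic polycurves over~$\kbar$ are again hyperbolic polycurves \cite[Proposition~2.3]{Ho2}.

\begin{thm}\label{thm:main}
Let $X$ be a virtual polycurve over a $p$-adic field~$k$, and let $s$ be a section of $\pi_1(X)\to G_k$.
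\begin{itemize}
\item[(i)] Every neighbourhood of~$s$ has a rational point.
\item[(ii)] For every $N\geq1$, the class $\alpha(s,N)$ is the cycle class of a rational point of~$X$.
\item[(iii)] If $X$ is proper, then $s$ comes from a rational point.
\end{itemize}
\end{thm}

The fibration need not be defined over~$k$, so we need a canonical compactification. The first part of the next lemma is essentially due to Mochizuki~\cite{Mo1}.

\begin{lem}\label{lem:canonical}
\textup{(i)} Every hyperbolic polycurve over~$\kbar$ has a connected \'etale cover which is the interior~$Z$ of a stable tower.

\textup{(ii)} Let $W\to Z$ be a connected \'etale cover, and let $W^c$ be the normalisation of $Z^c$ in~$W$. Then $W^c$ is projective, and every semilinear automorphism of~$W$ extends to~$W^c$.
\end{lem}

\begin{proof}
(i) Let $X\to B$ be the last fibration. Pass to an \'etale cover of~$B$ over which the cusps are sections and the $3$-torsion of the relative Jacobian is constant. By induction, after a further cover, $B$ is the interior of a stable tower~$B^c$. By Raynaud's criterion, the pointed curve has stable reduction at the generic points of $B^c\setminus B$. A smooth pointed curve over the interior of a log regular scheme which has this property extends to a stable pointed curve over the whole scheme \cite[Theorem~A]{Mo1}.

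(ii) For a stable pointed curve, the relative dualising sheaf twisted by the marked sections is relatively ample and nef \cite[Chapter~XIV]{ACG}. Its tensor product with the pullback of an ample sheaf on a projective base is therefore ample. By induction, the log canonical sheaf of~$Z^c$ is ample. As $W^c\to Z^c$ is finite and log \'etale, so is the log canonical sheaf~$\omega$ of~$W^c$. Thus
$$W^c=\Proj\bigoplus_{m\geq 0} H^0(W^c,\omega^{\otimes m}).$$
These spaces are unchanged by a toroidal resolution of~$W^c$. They are therefore the spaces of logarithmic pluricanonical forms of~$W$, which depend only on~$W$ \cite[Chapter~11]{Ii}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a cover $Z\to\bar X$ which is the interior of a stable tower, and identify $\wt X$ with~$\wt Z$. The covers $W=\wt X/H$, with $H$ open in $\pi_1(Z)$ and normal in $\pi_1(X)$, are cofinal. By Lemma~\ref{lem:canonical}~(ii), the action of $\pi_1(X)$ extends to $\wt Z^c=\varprojlim W^c$. By Galois descent, the neighbourhood $Y=\wt X/Hs(G_k)$ has a projective log smooth compactification~$Y^c$ with $\bar Y^c=W^c$. These neighbourhoods are cofinal.

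Choose a finite Galois extension $k'/k$ over which the tower and the map to~$\bar X$ are defined. Enlarging~$k'$, we may assume that $s(G_{k'})$ lies in the fundamental group of the chosen model of~$Z$. By Theorem~\ref{thm:fixed}, the group $s(G_{k'})$ fixes exactly one point~$\tilde y$ of~$\wt Z^c$. Since $G_{k'}$ is normal in~$G_k$, this point is fixed by $s(G_k)$. If $X$ is proper then $\wt Z^c=\wt X$, which proves~(iii).

In general $\tilde y$ gives a rational point~$y$ on each~$Y^c$, and we must move it into the interior. Let $M$ be the log structure induced on the geometric point above~$y$, and put $P=M/\kbar^*$. We have an extension of discrete $G_k$-modules
$$1\longrightarrow\kbar^*\longrightarrow M^{\gp}\longrightarrow P^{\gp}\longrightarrow0,$$
with a class $\epsilon\in H^1(k,\Hom(P^{\gp},\kbar^*))$. Passing to the limit over smaller neighbourhoods and using Lemma~\ref{lem:fibre}~(i), we see that it is the restriction of an extension of $P^{\gp}\otimes\Q$ by~$\kbar^*$. Restricting the latter to $\frac1nP^{\gp}$ shows that $\epsilon$ is divisible by~$n$, for every~$n$. The first cohomology group of a torus has finite exponent, so $\epsilon=0$.

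Choose an equivariant retraction $M^{\gp}\to\kbar^*$. By summing over a Galois orbit, choose also an invariant homomorphism $u\colon P\to\N$ with $u^{-1}(0)=\{0\}$. The resulting map $M\to\kbar^*\times\N$ defines a $k$-morphism from the standard log point to~$Y^c$. By log smoothness, it extends successively to the schemes $\Spec k[t]/(t^n)$ with log structure $1\mapsto t$. We obtain a morphism $\Spec k[[t]]\to Y^c$. Each local section of the log structure of~$Y^c$ pulls back to a power of~$t$ times a unit. Hence the generic point maps into~$Y$.

Thus $Y(k((t)))\neq\varnothing$, and so any smooth compactification of~$Y$ has a $k$-point. By the implicit function theorem, $Y(k)\neq\varnothing$. This proves~(i), and (ii) follows from Lemma~\ref{lem:pos}.
\end{proof}

\begin{cor}\label{cor:open}
Every smooth geometrically connected variety~$X$ over~$k$ has a dense open subset~$U$ such that $X(k)\neq\varnothing$ if and only if $\pi_1(U)\to G_k$ admits a section.
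\end{cor}

\begin{proof}
Take for~$U$ a hyperbolic polycurve, obtained by shrinking an iterated fibration in curves as in~\cite{Ar}. A section gives a point by Theorem~\ref{thm:main}. Conversely, $X(k)$ is Zariski dense if it is nonempty.
\end{proof}

\subsection{Abelian fibres}

Let $f\colon A\to B$ be an abelian scheme over a smooth \kpi{} variety. Then $A$ is a \kpi{}, in any characteristic. Indeed, every connected \'etale cover of~$\bar A$ is dominated by an abelian scheme over an \'etale cover of~$\bar B$. On such a scheme, multiplication by~$N$ kills $R^qf_*\Z/N$ for $q>0$, so a suitable iterate sends every cohomology class to a class coming from the base.

The zero section splits $\pi_1(A)\to\pi_1(B)$. The kernel is abelian, and for $\ell$ invertible in~$k$ its $\ell$-part is the Tate module~$T_\ell$. A section~$t$ for~$B$ makes $T_\ell$ and $V_\ell=T_\ell\otimes\Ql$ into $G_k$-modules. The sections for~$A$ above~$t$ are given by the cocycles~$\xi$ of~$G_k$ with values in the kernel.

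\begin{thm}\label{thm:abelian}
Let $A\to B$ be an abelian scheme of positive relative dimension over a virtual polycurve over~$k$. Let $t$ be a section for~$B$, and let $\ell$ be any prime. The following are equivalent:
\begin{itemize}
\item[(a)] $\alpha_\ell(s)$ is algebraic for every section~$s$ for~$A$ above~$t$;
\item[(b)] $\ell\neq p$ and $V_\ell^{G_k}=0$.
\end{itemize}
\end{thm}

\begin{proof}
That (a) implies (b) is part of Proposition~\ref{prop:square} below. Assume~(b), and let $s$ be given by the cocycle~$\xi$. For $n\geq1$, the reduction of~$\xi$ modulo~$n$ extends, by~\eqref{eq:lim}, to a cocycle $\xi_n$ of $\pi_1(B')$ with values in $A[n]$, for a small neighbourhood $B'$ of~$t$. Twisting multiplication by~$n$ on $A_{B'}$ by~$\xi_n$ gives a neighbourhood~$Y$ of~$s$, and these are cofinal. Moreover $Y$ is a torsor under $A_{B'}$, whose class is, up to sign, the image of~$\xi_n$. By Lemma~\ref{lem:pos}, it suffices to show that $Y$ has index prime to~$\ell$. We may shrink~$B'$.

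A polarisation identifies $V_\ell$ with the rational Tate module of the dual scheme~$A^\vee$. So the invariants of $t(G_k)$ in $A^\vee[\ell^\infty]$ are killed by some~$\ell^c$. Shrink~$B'$ until the following two conditions hold. First, $\xi_n$ is the reduction of a cocycle $\xi_{\ell^cn}$, so that the class of~$Y$ is divisible by~$\ell^c$ in $H^1(B',A)$. Second, $A^\vee[\ell^{c+1}]$ is pulled back from $\Spec k$.

By Theorem~\ref{thm:main} there is a point $b\in B'(k)$. By the second condition, $A_b^\vee(k)$ has no element of order~$\ell^{c+1}$. Since $\ell\neq p$, the theorems of Mattuck and Tate \cite[I.3.3, I.3.4]{Mi} show that the $\ell$-primary part of $H^1(k,A_b)$ is dual to that of the torsion subgroup of $A_b^\vee(k)$. It is thus killed by~$\ell^c$. By the first condition, the class of~$Y_b$ has order prime to~$\ell$. The period and the index of a torsor have the same prime divisors~\cite{LT}, so $Y_b$ has index prime to~$\ell$.
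\end{proof}

\begin{cor}\label{cor:proper}
Let $X$ be a smooth proper geometrically connected variety over~$k$. Assume that some connected \'etale cover $X_m$ of~$\bar X$ admits smooth projective morphisms $X_m\to\dots\to X_0=\Spec\kbar$, each of which has as fibres either curves of genus $\geq2$ or abelian varieties. If $s$ is a section of $\pi_1(X)\to G_k$, then $\alpha_\ell(s)$ is algebraic for every $\ell\neq p$, and the index of~$X$ is a power of~$p$.
\end{cor}

\begin{proof}
Call a variety over~$\kbar$ \emph{standard} if it is an abelian scheme over a proper hyperbolic polycurve. Every connected \'etale cover of a standard variety is dominated by a standard one. We first show, by induction on~$m$, that $X_m$ has a standard cover.

We may assume that $X_{m-1}$ is a standard variety $A\to B$. If $X_m\to A$ has abelian fibres, it is a torsor under an abelian scheme. This torsor has finite order since $A$ is regular, so an \'etale cover trivialises it. After a further cover, $X_m\to A$ is thus a family of curves, or of polarised abelian varieties, with a level~$3$ structure. The complex moduli spaces of such objects are covered by bounded domains, so the classifying map is constant on the fibres of $A\to B$. Hence $X_m=A\times_BC$, where $C\to B$ is the restriction of $X_m$ to the zero section. This is an abelian scheme over~$C$ in the first case and over~$B$ in the second.

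Let $A\to B$ now be a standard cover of~$\bar X$, and let $Y$ be a neighbourhood of~$s$ such that $\bar Y$ dominates~$A$. The Stein factorisation $\bar Y\to B'\to B$ has $B'\to B$ \'etale, and the fibres of $\bar Y\to B'$ are abelian varieties. The canonical sheaf of~$B$ is ample, as in Lemma~\ref{lem:canonical}, and the Hodge line bundle of $A\to B$ is nef. So the canonical sheaf of~$\bar Y$ is the pullback of an ample sheaf on~$B'$. Therefore $B'$ is the $\Proj$ of the canonical ring of~$\bar Y$, and the fibration descends to a morphism $Y\to B_0$ over~$k$.

By Theorem~\ref{thm:main}~(iii), the section induced on~$B_0$ comes from a point $b\in B_0(k)$. The kernel of $\pi_1(Y)\to\pi_1(B_0)$ is $\pi_1(\bar Y_b)$, so $s$ comes from a section for~$Y_b$. Now $Y_b$ is a torsor under an abelian variety~$A'$, and the existence of a section makes its class divisible in $H^1(k,A')$ (see~\cite{HS}). For $\ell\neq p$ the $\ell$-primary part of this group is finite. As above, $Y_b$ has index prime to~$\ell$. Hence so do $Y$ and~$X$, and Lemma~\ref{lem:pos} applies.
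\end{proof}

\section{Non-algebraic cycle classes}\label{sec:nonalg}

Let $k$ be a non-archimedean local field of residue characteristic~$p$, and let $\ell$ be a prime invertible in~$k$. Let $A\to B$ be an abelian scheme of positive relative dimension over a smooth \kpi{} variety, and let $t$ be a section for~$B$. A polarisation~$\lambda$ gives an alternating Weil pairing $T_\ell\times T_\ell\to\Zl(1)$. For $\xi\in H^1(G_k,T_\ell)$ we write $\xi^2$ for the resulting cup square in $H^2(k,\Zl(1))=\Zl$.

Tate duality is also the source of the Chern class obstructions studied in \cite{Sa,Ch}. We use it here in the following quadratic form.

\begin{prop}\label{prop:square}
Let $s$ be a section for~$A$ above~$t$, and let $\xi$ be the $\ell$-part of its cocycle. If $\xi^2\neq0$, then no nonzero multiple of $\alpha_\ell(s)$ is algebraic, and $s$ has neighbourhoods of index divisible by any given power of~$\ell$. Such a section exists as soon as $\ell=p$ or $V_\ell^{G_k}\neq0$.
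\end{prop}

\begin{proof}
Let $\theta_n\in H^1(\pi_1(A),A[\ell^n])$ be the class of the torsor $[\ell^n]\colon A\to A$. Put
$$\beta_n=\theta_n\cup\lambda\theta_n\in H^2(\pi_1(A),\mu_{\ell^n}).$$
At a closed point~$a$, the class $\theta_n$ restricts to the Kummer class of~$a$. The Kummer images of an abelian variety and of its dual are orthogonal under the Weil pairing \cite[I, \S3]{Mi}. So $\beta_n$ vanishes at every closed point. On the other hand $s^*\theta_n$ is the reduction of~$\xi$, up to sign, so $s^*\beta_n$ is the reduction of~$\xi^2$. If $\xi^2\neq0$, the order of $s^*\beta_n$ tends to infinity, and Lemma~\ref{lem:neg} gives the first assertion.

The cup product form on $H^1(G_k,V_\ell)$ is symmetric, and it is nondegenerate by Tate duality. If this space is nonzero, it contains a vector of nonzero square, a multiple of which is integral. Finally, by duality and Tate's Euler characteristic formula, its dimension is $2\dim V_\ell^{G_k}$ if $\ell\neq p$, and at least $\dim V_\ell$ if $\ell=p$.
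\end{proof}

\begin{thm}\label{thm:counter}
Let $k$ be $\Q$ or a $p$-adic field. Let $X$ be the elliptic curve
$$y^2+xy=x^3+u\qquad\text{over}\qquad B=\Spec k\bigl[u,\,u^{-1}(1+432u)^{-1}\bigr].$$
Then $X$ is a smooth \kpi{} surface, and $\pi_1(X)\to G_k$ has a section~$s$ with the following properties.
\begin{itemize}
\item[(i)] For every prime~$\ell$, no nonzero multiple of $\alpha_\ell(s)$ is algebraic.
\item[(ii)] For every $N\geq 1$, some neighbourhood of~$s$ has index divisible by~$N$.
\end{itemize}
\end{thm}

\begin{proof}
The discriminant is $-u(1+432u)$, and the fibre at $u=0$ has a split node. Over $k((u))$ the curve is therefore a Tate curve whose parameter~$q$ is a uniformiser. Choose compatible roots of~$q$ and put $K=\bigcup_n k((q^{1/n}))$. Then $G_K=G_k$, and the $K$-point of~$B$ defines a tangential section~$t$. The chosen roots split the Tate module as
$$\Zhat(1)\oplus\Zhat ,$$
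and the Weil pairing puts the two summands in duality. Let $\kappa$ be the Kummer class of an element $a\in k^*$, let $\chi\colon G_k\to\Zhat$ be a character, and let $s$ be the section given by $\xi=(\kappa,\chi)$. Then $\xi^2=\pm2\,\kappa\cup\chi$.

If $k$ is $p$-adic, take for~$a$ a uniformiser and for~$\chi$ the unramified character sending Frobenius to~$1$. Then $\xi^2=\pm2$ in~$\Zl$ for every~$\ell$, and Proposition~\ref{prop:square} applies.

If $k=\Q$, take $a=6$, and let $\chi$ define the cyclotomic $\Zhat$-extension. Given~$\ell$, choose $p\in\{2,3\}$ different from~$\ell$. The $\ell$-part $\chi_\ell$ is unramified at~$p$, and $\chi_\ell(\mathrm{Frob}_p)\neq0$ since $p$ is not a root of unity in~$\Zl$. Over~$\Q_p$ we get $\xi^2=\pm2\chi_\ell(\mathrm{Frob}_p)\neq0$, so Proposition~\ref{prop:square} applies there. The conclusions descend to~$\Q$. Indeed, cycle classes commute with extension of scalars, the neighbourhoods defined over~$\Q$ remain cofinal, and the index over~$\Q_p$ divides the index over~$\Q$.

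In both cases, (ii) follows by taking a neighbourhood which dominates those found for the prime powers dividing~$N$.
\end{proof}

The argument of \cite[\S3]{EW} for curves only uses the geometrically pro-$\ell$ fundamental group, and it also works in equal characteristic. In higher dimension, both variants fail even for projective varieties.

\begin{thm}\label{thm:proj}
Let $k$ be a non-archimedean local field of residue characteristic~$p$, and let $\ell\neq p$. After a finite extension of~$k$, there is a smooth projective \kpi{} threefold~$A$ with the following property.
\begin{itemize}
\item[(i)] If $k$ has characteristic~$p$, then $\pi_1(A)\to G_k$ has a section whose $\ell$-adic cycle class is not algebraic.
\item[(ii)] If $k$ is $p$-adic, then sections of the geometrically pro-$\ell$ fundamental group of~$A$ have $\ell$-adic cycle classes, and one of these is not algebraic.
\end{itemize}
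\end{thm}

\begin{proof}
We enlarge~$k$ as needed. Let $R$ be its ring of integers and $\F$ its residue field. Let $\sA$ be the moduli scheme over~$R$ of principally polarised abelian surfaces with symplectic level~$\ell^2$ structure. It is smooth, with geometrically connected fibres of dimension~$3$. Its minimal compactification $\sA^*$ is projective, and the boundary~$\partial$ has fibres of dimension~$1$ \cite[Chapter~V]{FC}.

Pick a point $z\in\partial(\F)$. By Bertini's theorem, two general hypersurfaces of large degree through~$z$ cut out on $\sA^*_\F$ a curve which meets~$\partial$ in a finite set and is smooth elsewhere. The lifts of their equations to~$R$ are Zariski dense among all equations over~$k$. We may therefore choose lifts which cut out a smooth geometrically connected curve $B\subset\sA^*_k$ disjoint from~$\partial$. It is projective, and has genus $\geq2$ by adjunction. Let $A\to B$ be the universal abelian surface.

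Let $B_0$ be a component through~$z$ of the curve over~$\F$. It defines a discrete valuation of $k(B)$ which extends that of~$k$ with ramification index~$1$. At this valuation $A$ has good reduction, say~$A_0$. Choose a place of $\F(B_0)$ centred at~$z$; we may assume it is rational. There $A_0$ has semistable reduction because of the level structure, and bad reduction because $z\in\partial$. We may assume that the toric part is split.

Let $F$ be obtained from the henselisation of $\F(B_0)$ at this place by adjoining compatible $n$-th roots of a local parameter, for all $n$ prime to~$p$. Then $G_F\to G_\F$ is surjective with pro-$p$ kernel. By semistability, $G_F$ acts on the Tate module $V_\ell$ of~$A_0$ through~$G_\F$. The split toric part gives a nonzero trivial quotient of~$V_\ell$. So Frobenius has the eigenvalue~$1$, and $V_\ell^{G_F}\neq0$.

Let $L$ be the unramified extension with residue field~$F$ of the henselisation of $k(B)$ at~$B_0$. A uniformiser of~$k$ is a uniformiser of~$L$. Hence the map on inertia groups is surjective, and bijective on tame quotients. It follows that $G_L\to G_k$ is surjective with pro-$p$ kernel. By good reduction, $V_\ell^{G_L}\neq0$.

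If $k$ has characteristic~$p$, then $G_k$ has $p$-cohomological dimension at most~$1$, so $G_L\to G_k$ splits. Composing with $G_L\to\pi_1(B)$ gives a section~$t$ with $V_\ell^{G_k}\neq0$. Proposition~\ref{prop:square} proves~(i).

If $k$ is $p$-adic, the kernel of $G_L\to G_k$ has trivial image in the maximal pro-$\ell$ quotient of $\pi_1(\bar B)$. We obtain a geometrically pro-$\ell$ section~$t$ for~$B$. Because of the level structure, $\pi_1(\bar B)$ acts on~$T_\ell$ through a pro-$\ell$ group. The geometrically pro-$\ell$ group of~$A$ is thus the semidirect product of~$T_\ell$ by that of~$B$, and again $V_\ell^{G_k}\neq0$. Multiplication by powers of~$\ell$ and $\ell$-covers of~$\bar B$ kill the higher $\Z/\ell^n$-cohomology of~$\bar A$ and of its $\ell$-covers. This is all that the construction in \cite[\S2]{EW} requires. That construction, Lemma~\ref{lem:neg} and Proposition~\ref{prop:square} therefore apply unchanged to the pro-$\ell$ tower, which proves~(ii).
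\end{proof}

\begin{rmks}
(i) The neighbourhoods in Theorem~\ref{thm:counter}~(ii) are smooth \kpi{} surfaces with a section. The index of a smooth variety equals that of any dense open subset, so for $N>1$ none of their smooth compactifications has a rational point. Thus $s$ is explained neither by a rational point nor by a rational point at infinity on these compactifications. Taking products with powers of a pointed hyperbolic curve gives examples in every dimension $\geq2$.

(ii) Removing the zero section from the surface of Theorem~\ref{thm:counter} gives a hyperbolic polycurve, to which Theorem~\ref{thm:main} applies. So the hyperbolicity of the fibres cannot be dropped from that theorem, even for $N$ prime to~$p$.

(iii) It remains open whether $\alpha_\ell(s)$ is algebraic, for $\ell\neq p$, for every section of the full fundamental group of every smooth \emph{proper} \kpi{} variety over a $p$-adic field. Corollary~\ref{cor:proper} covers all the examples of such varieties that we know. By Theorem~\ref{thm:proj}~(ii), a general proof cannot rely on the geometrically pro-$\ell$ quotient alone.
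\end{rmks}

\end{document}
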